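\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\on}{{|\!|\!|}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Atomic Decomposition\\ of Quasi-Banach Coorbit Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rauhut's atomic decomposition theorem
for coorbit spaces of quasi-Banach spaces on arbitrary locally compact groups.
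It rests on one integral inequality and uses neither oscillation estimates nor
a functional calculus. Two of the original conditions on the window turn out
to be unnecessary. We also show by an example that one clause of the original
statement needs a hypothesis which its proof uses but the statement omits.
\end{abstract}

\section{Introduction}

Feichtinger and Gr\"ochenig \cite{FG1,FG2,FG3,gro} attached a family of Banach
spaces to an integrable group representation $\pi$, and showed that these
spaces can be built from atoms $\pi(x_i)g$ once the points $x_i$ are dense
enough. Rauhut \cite{Rau} carried this over to quasi-Banach spaces $Y$ by
measuring the voice transform $V_gf(x)=\langle f,\pi(x)g\rangle$ in the Wiener
amalgam space $W(L^\infty,Y)$. His main result \cite[Theorem 5.5]{Rau} is the
atomic decomposition of the resulting space $\CC(Y)$. We always refer to the
arXiv version, since the journal version is restricted to IN groups.

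We know of two methods of proof. The first inverts a discretized convolution
on the range of $V_g$. It is used in \cite{Rau}, in Voigtlaender's corrected
account \cite{Voi}, and for continuous frames by Kempka, Sch\"afer and Ullrich
\cite{KSU}. In \cite{Rau} it requires a description of that range, an
oscillation lemma in two-sided amalgam spaces, and the theory of \cite{RauW},
with discrete amalgam norms and convolution relations for functions and for
measures. The second method is due to van Velthoven and Voigtlaender
\cite{VV}, who built on their work with Romero \cite{RVV} to simplify the
theory considerably. It passes through almost tight frames, algebras of
convolution-dominated operators and a local holomorphic functional calculus.
It also shows that the dual frame consists of molecules, a question we do not
address.

The proof below needs none of these constructions. Round each group element
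$y$ to a nearby point $x_i$, and let $\xi_y=\pi(y)g-\pi(x_i)g$ be the rounding
error. If $\Phi$ is the local maximal function of $V_gg$, then the
Cauchy--Schwarz and triangle inequalities give
\[
|V_g\xi_y(x)|\le\min\{\eps,\,2\Phi(x^{-1}y)\}.
\]
This replaces the oscillation lemma. The rounded variable $y$ stands on the
right in $x^{-1}y$, and an operator with such a kernel is dominated by a sum
of right translates. Hence all local suprema of $V_gg$ are taken on the same
side. We then solve $H-\int H(y)V_g\xi_y\,dy=V_gf$ in the whole space
$W(L^\infty,Y)$, with no need to know that $H$ is a voice transform. Testing
this equation once gives the expansion of $f$ together with its weak-$*$
convergence. The argument works for every window that is admitted in the
definition of $\CC(Y)$, whereas \cite[Theorem 5.5]{Rau} imposes two further
conditions.

Several ingredients are borrowed. Taking local integrals of a Neumann series
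as coefficients goes back to \cite{FG2}. Neumann series of kernels on an
ambient space also occur in sampling theory \cite{NS}. Truncating an envelope
at a height given by a Hilbert space estimate is a device from \cite{RVV},
where it serves to construct the functional calculus. Our Lemma~\ref{lem_main}
is a convolution relation of the kind found in \cite{RauW,Voi,VV}, and we
prove it in full. The contribution here is to show that this one inequality
is enough.

One clause of \cite[Theorem 5.5]{Rau} needs a correction. It says that the
coefficient functionals are bounded on the whole reservoir
$(\Hi^1_v)^\urcorner$, and not only on $\CC(Y)$. The original proof uses
$V_gg\in W(L^\infty,L^1_v)$, which is automatic on IN groups but is missing
from the stated hypotheses. We prove the clause under this condition and show
that it can fail otherwise. All other assertions are proved under the stated
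hypotheses or weaker ones.

Sections 2--4 contain the definitions and two lemmas, and Section 5 completes
the proof. The last two sections concern only the correction: Section 6
compares our theorem with the original wording, and Section 7 gives the
counterexample.

\section{Prerequisites}

Let $\G$ be a locally compact group with identity $e$, left Haar measure $dx$
and modular function $\Delta$. We write $|A|$ for the measure of $A$, and put
$L_xF(y)=F(x^{-1}y)$ and $R_xF(y)=F(yx)$. Neighborhoods are relatively compact
Borel neighborhoods of $e$. If $\G$ is not $\sigma$-compact, null sets are
understood locally. Weights are positive and measurable, and
$\|F|L^p_w\|=\|Fw|L^p\|$. Recall that a submultiplicative weight is bounded
above and below on compact sets. Operator quasi-norms are denoted by
$\on T|B\on$, and $C$ stands for varying constants.

Throughout, $Y$ is a quasi-Banach space of measurable functions on $\G$ that
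contains the characteristic functions of compact sets. It satisfies
$\|F_1+F_2|Y\|^p\le\|F_1|Y\|^p+\|F_2|Y\|^p$ for a fixed $0<p\le1$, and it is
solid: $|F_1|\le|F_2|$ a.e.\ implies $\|F_1|Y\|\le\|F_2|Y\|$. Here measurable
functions outside $Y$ have quasi-norm $\infty$. We have the usual inequality
\begin{equation}\label{RF}
\Big\|\sum_{n=1}^\infty|F_n|\,\Big|Y\Big\|^p\le\sum_{n=1}^\infty\|F_n|Y\|^p .
\end{equation}
Indeed, if the right side is finite, the partial sums $S_n$ on the left have a
limit $S$ in $Y$. Since $(S_n-|S|)_+\le|S_m-S|$ for $m\ge n$, solidity gives
$S_n\le|S|$ a.e., and \eqref{RF} follows.

A family $X=(x_i)_{i\in I}$ is \emph{$U$-dense} if the sets $x_iU$ cover $\G$.
It is \emph{well-spread} if this holds for some neighborhood $U$ and
$\sup_j\#\{i: x_iA\cap x_jA\ne\emptyset\}<\infty$ for every compact $A$. Given
any neighborhood $Q_0$, the sequence space $Y_d$ is defined by
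\[
\|c|Y_d\|:=\Big\|\sum_{i\in I}|c_i|\chi_{x_iQ_0}\Big|Y\Big\|.
\]
We fix $Q_0$ and an open neighborhood $Q=Q^{-1}$ with $Q^2\subset Q_0$.

\section{Wiener Amalgam Spaces}

For a neighborhood $V$ let $K(F,V)(x):=\|F\chi_{xV}\|_\infty$. The space
$W(L^\infty,Y)$ is defined by the quasi-norm $\|K(F,V)|Y\|$. As in
\cite{Rau,RauW}, we assume that left and right translations are bounded for
every choice of $V$. A finite cover $V\subset\bigcup_kV'z_k$ gives
$K(F,V)\le\sum_kK(R_{z_k}F,V')$, so all choices of $V$ give equivalent
quasi-norms. We abbreviate
\[
W:=W(L^\infty,Y),\qquad \|F|W\|:=\|K(F,Q)|Y\|.
\]
Since $K(\sum|F_n|,Q)\le\sum K(F_n,Q)$, inequality \eqref{RF} holds in the
solid space $W$ as well. In particular, $W$ is complete.

Let $w$ and $v\ge1$ be submultiplicative weights with
\[
\on R_x|W\on\le Cw(x),\qquad \on L_{x^{-1}}|W\on\le Cv(x).
\]
The choice made in \cite{Rau} is
\begin{equation}\label{weights}
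\begin{aligned}
w(x)&=\max\{\on R_x|W\on,\ \Delta(x^{-1})\on R_{x^{-1}}|W\on\},\\
v(x)&=\max\{1,\ \on L_{x^{-1}}|W\on\}.
\end{aligned}
\end{equation}
For fixed $x$ we have $\|F\chi_{xQ}\|_\infty\,\chi_Q\le K(L_{x^{-1}}F,Q^2)$.
Taking quasi-norms in $Y$ gives $\|F\chi_{xQ}\|_\infty\le Cv(x)\|F|W\|$, so
\begin{equation}\label{embed}
W\hookrightarrow L^\infty_{1/v}.
\end{equation}
The space $W(L^\infty,L^p_w)$ is also independent of $V$: cover $V$ by finitely
many sets $z_kV'$ and use the right invariance of $L^p_w$.

The following inequality will control both the rounding error and the sums of
atoms.

\begin{lemma}\label{lem_main}
Let $\Phi\in W(L^\infty,L^p_w)$ be continuous and nonnegative, and put
\[
T_\Phi F(x):=\int_\G|F(y)|\,\Phi(x^{-1}y)\,dy .
\]
Then $\|T_\Phi F|W\|\le C\|\Phi|W(L^\infty,L^p_w)\|\,\|F|W\|$ for all $F\in W$,
with $C$ independent of $\Phi$.
\end{lemma}

\begin{proof}
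Choose a maximal family $(y_j)$ such that the sets $y_jQ$ are disjoint. Then
the sets $y_jQ^2$ cover $\G$. Let $a_j:=\sup_{y_jQ^2}\Phi$. For $z\in y_jQ$ we
have $a_jw(y_j)\le CK(\Phi,Q^3)(z)w(z)$. Integrating the $p$-th power over
$y_jQ$ and summing yields
\[
\sum_ja_j^pw(y_j)^p\le C\|\Phi|W(L^\infty,L^p_w)\|^p .
\]
In particular, only countably many $a_j$ are non-zero. Moreover,
\[
T_\Phi F(x)=\int_\G|F(xy)|\Phi(y)\,dy\le|Q^2|\sum_ja_j\,R_{y_j}K(F,Q^2)(x).
\]
Now apply \eqref{RF} in $W$, and note that
$\|K(F,Q^2)|W\|\le\|K(F,Q^3)|Y\|\le C\|F|W\|$.
\end{proof}

\section{Coorbit Spaces}

Let $\pi$ be a strongly continuous irreducible unitary representation of $\G$
on $\Hi$, and let $V_gf(x):=\langle f,\pi(x)g\rangle$. The class of windows is
\[
\BB(Y):=\{g\in\Hi:\ V_gg\in L^1_v\cap W(L^\infty,L^p_w)\}.
\]
Fix $g\in\BB(Y)\setminus\{0\}$ and put $G:=V_gg$. Since $G\in L^2$, the theorem
of Duflo and Moore \cite{DM} says that $V_g:\Hi\to L^2$ is a multiple of an
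isometry. After rescaling $g$ we have
\begin{equation}\label{Parseval}
\langle f,h\rangle=\int_\G V_gf(x)\ol{V_gh(x)}\,dx,\qquad f,h\in\Hi .
\end{equation}
The proof of the decomposition makes no further use of irreducibility.

Let $\Hi^1_v$ be the space of all $h\in\Hi$ with
$\|h|\Hi^1_v\|:=\|V_gh|L^1_v\|<\infty$. Its anti-dual
$\Res:=(\Hi^1_v)^\urcorner\supset\Hi$ is the \emph{reservoir}. As
$\|\pi(x)g|\Hi^1_v\|\le v(x)\|G|L^1_v\|$, the voice transform extends to a
bounded map $V_g:\Res\to L^\infty_{1/v}$. The coorbit space is
\[
\CC(Y):=\{f\in\Res:\ V_gf\in W\},\qquad \|f|\CC(Y)\|:=\|V_gf|W\|.
\]
We need one standard fact \cite{FG2}, whose proof we include.

\begin{lemma}\label{lem_Parseval}
Formula \eqref{Parseval} holds for all $f\in\Res$ and $h\in\Hi^1_v$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there is $\phi\in L^\infty_{1/v}$ with
$\langle f,h\rangle=\int\phi(x)\langle\pi(x)g,h\rangle\,dx$ for all
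$h\in\Hi^1_v$. In particular, $V_gf(y)=\int\phi(x)V_g(\pi(x)g)(y)\,dx$, and the
integral of the absolute value is at most $Cv(y)$. Multiply by $\ol{V_gh(y)}$
and integrate. By Fubini's theorem and \eqref{Parseval} the result is
$\int\phi(x)\langle\pi(x)g,h\rangle\,dx=\langle f,h\rangle$.
\end{proof}

\section{Discretizations}

Let $X=(x_i)_{i\in I}$ be well-spread, and write $g_i:=\pi(x_i)g$. From now on
$\Phi:=K(G,Q)$. This function is continuous, and it lies in $W(L^\infty,L^p_w)$
because $K(\Phi,Q)\le K(G,Q^2)$. From
$|\langle\pi(z)g,\pi(x)g\rangle|=|G(x^{-1}z)|$ we get
\begin{equation}\label{envelope}
|V_g(\pi(z)g)(x)|\le\Phi(x^{-1}y)\qquad\text{whenever } y\in zQ .
\end{equation}
We begin with sums of atoms.

\begin{proposition}\label{prop_syn}
For $c\in Y_d$ the series $\sum_ic_ig_i$ converges unconditionally in the
weak-$*$ topology of $\Res$, and its sum $f$ satisfies
$\|f|\CC(Y)\|\le C\|c|Y_d\|$. It converges in $\CC(Y)$ if the finite sequences
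are dense in $Y_d$.
\end{proposition}

\begin{proof}
Put $F_c:=\sum_i|c_i|\chi_{x_iQ}$. Then $K(F_c,Q)\le\sum_i|c_i|\chi_{x_iQ_0}$,
so $\|F_c|W\|\le\|c|Y_d\|$. Averaging \eqref{envelope} over $y\in x_iQ$ gives
\[
S:=\sum_i|c_i|\,|V_gg_i|\le|Q|^{-1}T_\Phi F_c .
\]
Thus $\|S|W\|\le C\|c|Y_d\|$ by Lemma \ref{lem_main}. By \eqref{Parseval} and
\eqref{embed},
\[
\sum_i|c_i\langle g_i,h\rangle|\le\int_\G S\,|V_gh|\,dx
\le C\|c|Y_d\|\,\|h|\Hi^1_v\|.
\]
This proves weak-$*$ convergence, and $|V_gf|\le S$ gives the estimate. If the
finite sequences are dense, the tails of $c$ tend to zero in $Y_d$ by solidity,
and we apply the estimate to them.
\end{proof}

\begin{Theorem}\label{thm_atomic}
Let $g\in\BB(Y)\setminus\{0\}$. There is a compact neighborhood $U$ such that
every $U$-dense well-spread family $X$ admits bounded linear functionals
$\lambda_i$ on $\CC(Y)$ with the following properties.
\begin{itemize}
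\item[(a)] Every $f\in\CC(Y)$ satisfies $f=\sum_i\lambda_i(f)\pi(x_i)g$. The
series converges weak-$*$ in $\Res$, and in $\CC(Y)$ if the finite sequences
are dense in $Y_d$.
\item[(b)] $\|(\lambda_i(f))_{i\in I}|Y_d\|\asymp\|f|\CC(Y)\|$ for
$f\in\CC(Y)$.
\end{itemize}
If also $V_gg\in W(L^\infty,L^1_v)$, then one can achieve in addition:
\begin{itemize}
\item[(c)] The $\lambda_i$ are bounded linear functionals on $\Res$, and
$f\in\Res$ belongs to $\CC(Y)$ if and only if $(\lambda_i(f))_{i\in I}\in Y_d$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\Phi_\eps:=\min\{\eps,2\Phi\}$. Since
$K(\Phi_\eps,Q)=\min\{\eps,2K(\Phi,Q)\}$, dominated convergence shows that
$\Phi_\eps\to0$ in $W(L^\infty,L^p_w)$ as $\eps\to0$. By Lemma \ref{lem_main}
we can fix $\eps>0$ such that
\begin{equation}\label{half}
\|T_{\Phi_\eps}F|W\|\le\tfrac12\|F|W\|,\qquad F\in W .
\end{equation}
Choose a compact neighborhood $U\subset Q$ with
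$\|\pi(u)g-g\|\,\|g\|\le\eps$ for all $u\in U$, the norms being those of $\Hi$.

Given $X$, well-order $I$ and partition $\G$ into the sets
$U_i:=x_iU\setminus\bigcup_{j<i}x_jU$. They are Borel sets, since only finitely
many $x_jU$ meet $x_iU$. Define
\[
\xi_y:=\pi(y)g-g_i\quad(y\in U_i),\qquad
EF(x):=\int_\G F(y)\,V_g\xi_y(x)\,dy .
\]
The Cauchy--Schwarz inequality and \eqref{envelope} give
$|V_g\xi_y(x)|\le\Phi_\eps(x^{-1}y)$. Hence $\on E|W\on\le\frac12$ by
\eqref{half}. For $f\in\CC(Y)$ put
\[
H:=\sum_{n=0}^\infty E^nV_gf,\qquad \lambda_i(f):=\int_{U_i}H(y)\,dy .
\]
Then $H-EH=V_gf$ and $\|H|W\|\le C\|f|\CC(Y)\|$. Each $\lambda_i$ is linear,
and it is bounded by \eqref{embed}.

For $h\in\Hi^1_v$, Lemma \ref{lem_Parseval} and \eqref{Parseval} yield
\begin{equation}\label{test}
\begin{aligned}
\langle f,h\rangle&=\int_\G(H-EH)(x)\,\ol{V_gh(x)}\,dx\\
&=\int_\G H(y)\,\langle\pi(y)g-\xi_y,h\rangle\,dy
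=\sum_{i\in I}\lambda_i(f)\langle g_i,h\rangle .
\end{aligned}
\end{equation}
Fubini's theorem applies because $H$ and $T_{\Phi_\eps}H$ lie in
$L^\infty_{1/v}$, while $V_gh\in L^1_v$. (The integrands vanish outside
$\sigma$-compact sets, as $V_gh$ and $\Phi$ do.) This is the weak-$*$ expansion.

Let $V:=Q_0^{-1}Q$. If $x\in x_iQ_0$, then $U_i\subset xV$. As the $U_i$ are
disjoint,
\[
\sum_{i\in I}|\lambda_i(f)|\chi_{x_iQ_0}(x)\le\int_{xV}|H(y)|\,dy
\le|V|\,K(H,V)(x).
\]
Therefore $\|(\lambda_i(f))|Y_d\|\le C\|f|\CC(Y)\|$. Proposition \ref{prop_syn}
gives the reverse inequality and the convergence in $\CC(Y)$. This proves (a)
and (b).

The extra hypothesis for (c) says that $\Phi\in L^1_v$. We may then choose
$\eps$ so that also $\|\Phi_\eps|L^1_v\|\le\frac12$. As $v(xy)\le v(x)v(y)$,
inequality \eqref{half} now holds with $L^\infty_{1/v}$ in place of $W$ as
well. The same formulas thus define $H\in L^\infty_{1/v}$ for every
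$f\in\Res$, and bounded functionals $\lambda_i$ on $\Res$. Identity
\eqref{test} remains valid. So $(\lambda_i(f))\in Y_d$ implies $f\in\CC(Y)$ by
Proposition \ref{prop_syn}, and the converse is (b).
\end{proof}

\begin{remark}
The proof also works with the weights of \cite{VV}, which dominate
$\on R_x|Y\on$ instead of $\on R_x|W\on$, provided that
$x\mapsto\sup_{QxQ}|G|$ lies in $L^p_w$. Indeed,
$K(T_\Phi F,Q)\le T_{\Phi'}F$ with $\Phi'(y):=\sup_{q\in Q}\Phi(qy)$. Applying
\eqref{RF} in $Y$ then gives Lemma \ref{lem_main} with the quasi-norm of
$\Phi'$ on the right. Since $(\Phi_\eps)'=\min\{\eps,2\Phi'\}$, nothing else
changes.
\end{remark}

\begin{remark}
It is no restriction that the atom $g$ is also the window defining $\CC(Y)$.
The space $\Hi^1_v$ is independent of the window \cite{FG1}. For $\CC(Y)$, use
the orthogonality relations \cite{DM}
\begin{equation}\label{orth}
\int_\G V_{\gamma_1}f\,\ol{V_{\gamma_2}h}\,dx
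=\langle D\gamma_2,D\gamma_1\rangle\langle f,h\rangle .
\end{equation}
Here $D$ is an injective positive operator with domain
$\{\gamma:V_\gamma\gamma\in L^2\}$, which commutes with each $\pi(z)$ up to a
positive factor. Given $\gamma\in\BB(Y)\setminus\{0\}$, irreducibility provides
$z$ with $\langle D\gamma,D\pi(z)g\rangle\ne0$. Take $\gamma_1=\pi(z)g$,
$\gamma_2=\gamma$ and $h=\pi(x)\gamma$. Then \eqref{orth} extends to $f\in\Res$
as in Lemma \ref{lem_Parseval}, and gives
$|V_\gamma f|\le C\,T_{|V_\gamma\gamma|}(R_zV_gf)$. By Lemma \ref{lem_main} and
symmetry, $\|V_\gamma f|W\|\asymp\|V_gf|W\|$.
\end{remark}

\section{The Functionals on the Reservoir}

From here on $v$ and $w$ are given by \eqref{weights}. Theorem 5.5 of
\cite{Rau} asserts (a), (b) and (c) for the class $\DD(Y)$ of those
$g\in\BB(Y)$ that satisfy
\begin{equation}\label{DD}
\Psi:=\sup_{q\in Q}|L_qG|\in W(L^\infty,L^p_w)
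\quad\text{and}\quad G\in W(L^\infty,L^p_{\tilde w}).
\end{equation}
Here $\tilde w(y)$ is the maximum of $w(y)$ and the norm of the translation
$\mu\mapsto\mu(\,\cdot\,y^{-1})$ on $W(M,Y)$, the space of Radon measures for
which $x\mapsto|\mu|(xQ)$ lies in $Y$.

The proof in \cite{Rau} uses $G\in W(L^\infty,L^1_v)$ from its first display
on. With this condition, Theorem \ref{thm_atomic} gives the entire statement,
even without \eqref{DD}.

The condition is automatic if $\G$ is an IN group, that is, if $xV=Vx$ for some
compact neighborhood $V$ and all $x$; compare \cite{FG3}. To see this, take
$\varphi\in C_c(\G)$ such that $\int\varphi(y)\pi(y)g\,dy$ is not orthogonal to
$g$. As $\G$ is unimodular, $D$ is a scalar, and \eqref{orth} shows that
$G*\varphi*G$ is a non-zero multiple of $G$. Hence
$K(G,V)\le C\,|G|*\varphi'*|G|\in L^1_v$, where
$\varphi'(y):=\sup_{q\in V}|\varphi(qy)|$.

On a general group, the stated hypotheses still give all of (c) except
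boundedness on $\Res$.

\begin{proposition}\label{prop_literal}
Let $g\in\DD(Y)\setminus\{0\}$ and let $U$ be small enough. Then the functionals
in Theorem \ref{thm_atomic}(a),(b) have linear extensions to $\Res$ such that
$f\in\Res$ belongs to $\CC(Y)$ if and only if $(\lambda_i(f))\in Y_d$.
\end{proposition}

\begin{proof}
Let $E'F(x):=\int F(y)\ol{V_g\xi_x(y)}\,dy$. For $x=x_iu\in U_i$ we have
\[
|V_g\xi_x(y)|=|G(x^{-1}y)-G(ux^{-1}y)|\le\min\{\eps,2\Psi(x^{-1}y)\}.
\]
By Lemma \ref{lem_main}, $\on E'|W\on\le\frac12$ for small $\eps$ and $U$.
Since translation is continuous in $L^1_v$, we may also assume that
$\on E'|L^\infty_{1/v}\on\le\sup_{u\in U}\|G-L_{u^{-1}}G|L^1_v\|\le\frac12$.
Thus $\mathrm{Id}-E'$ is invertible on both spaces.

Let $f\in\Res$ and $c_i:=V_gf(x_i)$. By Lemma \ref{lem_Parseval},
$(\mathrm{Id}-E')V_gf=\sum_ic_i\chi_{U_i}$. If $c\in Y_d$, this function is
dominated by $F_c\in W$, and so $f\in\CC(Y)$. It therefore suffices to set
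$\lambda_i(f):=V_gf(x_i)$ on an algebraic complement of $\CC(Y)$ in $\Res$.
\end{proof}

\section{An Example on a Tree}

It remains to show that boundedness on $\Res$ does not follow from
$g\in\DD(Y)$, however the functionals are chosen.

\begin{Theorem}
There are $\G$, $\pi$, $Y$ and $g\in\DD(Y)\setminus\{0\}$ with the following
property. For every neighborhood $U$ there is a $U$-dense well-spread family
for which no bounded linear functionals on $\Res$ satisfy (a) and (b) of
Theorem \ref{thm_atomic}.
\end{Theorem}

\begin{proof}
\emph{The representation.} Consider the tree in which every vertex has one
parent and two children. Write $a'$ for the sibling of a vertex $a$ and $a_m$
for its $m$-th ancestor, with $a_0=a$. Let $\G$ be the group of automorphisms
that preserve the parent relation, with the topology of pointwise convergence.
Fix a vertex $o$. Its stabilizer $Q=Q_0$ is a compact open subgroup, and we let
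$|Q|=1$.

Let $\Hi$ consist of the $\ell^2$-functions on the vertices with $f(a')=-f(a)$,
with half the usual inner product, and let $\pi(x)f(a):=f(x^{-1}a)$. The vectors
$\psi_a:=\delta_a-\delta_{a'}$ satisfy $\langle f,\psi_a\rangle=f(a)$. The
subgroup that moves only proper descendants of $a_1$ has a character which is
$-1$ exactly when $a$ and $a'$ are exchanged. The only vectors that transform by
this character are the multiples of $\psi_a$. Since $\psi_a$ is cyclic, every
bounded operator commuting with $\pi$ is scalar, so $\pi$ is irreducible.

\emph{The space.} The path from $o$ to $xo$ goes up $s(x)$ edges and then down
$t(x)$ edges. The length $d=s+t$ is subadditive and $s-t$ is a homomorphism, so
$s$ and $t$ are subadditive. Put
\[
\rho:=2^{\min\{8s,t\}},\qquad Y:=L^1_{1/\rho},\qquad p=1.
\]
Then $\|F|W\|=\sum_{xQ}\|F\chi_{xQ}\|_\infty/\rho(x)$, where the cosets $xQ$
correspond to the vertices $xo$. Along an edge $\rho$ changes by a factor of at
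most $2$. The sets $xQy^{\pm1}$ are covered by the cosets at distance $d(y)$
from $xQ$, of which there are at most $3^{d(y)}$. Hence right translations by
$y^{\pm1}$ have norm at most $6^{d(y)}$ on $W$ and on $W(M,Y)$, and
$\Delta^{\pm1}\le3^d$. This gives $\tilde w\le18^d$.

Further, $v(x)=\sup_y\rho(xy)/\rho(y)$, and so
\begin{equation}\label{vbounds}
v\le2^{8s+t},\qquad v(x)\ge2^{8k}\quad\text{if }xo=o_k,\ k\ge1 .
\end{equation}
For the second bound choose $y$ with $s(xy)=k$ and $t(xy)\ge8k$. Then $yo$ is a
descendant of $o$, so that $\rho(y)=1$.

\emph{The window.} Identify the proper descendants of $o$ with non-empty binary
words $a$, of length $|a|$. Let $Z$ be the set of words of length $n\ge2$ whose
letters in all positions greater than $\sqrt n$ are $0$. Put $\eta_0:=1$ and
$\eta_m:=2^{-8m-1}$ for $m\ge1$. Let $g=\pm1$ on the two children of $o$,
define recursively
\[
g(a)=-g(a'):=-\sum_{m\ge1}\eta_m\,g(a_m),\qquad a\in Z,
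\]
and let $g=0$ elsewhere. (The normalization of $g$ is immaterial here.) Since
$\frac12\sum_{m\ge1}(2/3)^m=1$, induction gives
\begin{equation}\label{gbound}
|g(a)|\le(3\cdot2^{-9})^{|a|-1}.
\end{equation}
The support of $g$ contains at most $2^{\sqrt n+1}$ words of length $n$.
Therefore $A:=\sum_a|g(a)|2^{7|a|}$ is finite.

We have $G(x)=\frac12\sum_ag(a)g(xa)$. If $xa=b$ for words $a$ and $b$, then
$s(x)\le|a|$ and $t(x)\le|b|$. Thus $|G|\le A^22^{-7d}$. This implies
\eqref{DD}, because $d$ is constant on the sets $QxQ$, $|\{d=k\}|\le3^k$, and
$3\cdot18<2^7$. The set $\{x:xa=b\}$ is a left coset of the stabilizer of $a$
and has measure $2^{-|a|}$. By \eqref{vbounds},
\[
\|G|L^1_v\|\le\sum_{a,b}|g(a)g(b)|\,2^{-|a|}\,2^{8|a|+|b|}\le A^2 .
\]
So $g\in\DD(Y)$. In the same way $\|V_g\psi_o|L^1_v\|\le A$, whence all
$\psi_a$ lie in $\Hi^1_v$.

\emph{The points.} The function $\sigma(a):=\sum_{m\ge0}\eta_mg(a_m)$ vanishes
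on $Z$ and on all vertices that are not words. A given neighborhood $U$
contains the pointwise stabilizer $N$ of a ball of some radius $R\ge1$ about
$o$. This subgroup can change all letters after the $R$-th one to $0$. So the
$N$-orbit of every word longer than $R^2$ meets $Z$. The elements $x$ for which
$x^{-1}o$ is one of the remaining words form a compact set. We can therefore
pick one point $x_i$ from each left coset of $N$ in such a way that
\begin{equation}\label{finite}
\sigma(x_i^{-1}o)=0\qquad\text{for all but finitely many } i .
\end{equation}
This family is $U$-dense and well-spread.

\emph{The contradiction.} The function $V_g\psi_{o_m}(x)=g(x^{-1}o_m)$ vanishes
unless $xo=o_k$ with $k>m$. In that case $\rho(x)=1$, and $x^{-1}o_m$ is a word
of length $k-m$. By \eqref{gbound} and \eqref{vbounds}, the vectors
\[
f_M:=\sum_{m=1}^M2^{8m}\psi_{o_m}
\]
lie in $\CC(Y)$ and satisfy $|V_gf_M|\le v$. By Lemma \ref{lem_Parseval} they
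form a bounded sequence in $\Res$.

Suppose that the $\lambda_i$ satisfy (a) and (b). Testing (a) against
$\psi_{o_m}$ gives $f_M(o_m)=\sum_i\lambda_i(f_M)g(x_i^{-1}o_m)$. Only indices
with $\rho(x_i)=1$ contribute, and over these $\lambda_i(f_M)$ is absolutely
summable by (b). We may thus multiply by $\eta_m$, sum over $m$ and interchange
the sums:
\[
\frac M2=\sum_{m\ge0}\eta_mf_M(o_m)=\sum_{i}\lambda_i(f_M)\,\sigma(x_i^{-1}o).
\]
By \eqref{finite} the right side is a fixed finite linear combination of the
$\lambda_i(f_M)$. Hence some $\lambda_i$ is unbounded on $\Res$.
\end{proof}

\end{document}
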